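\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\title{Global dynamics of an SIR model with heterogeneous\\ behavioral response and memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study an SIR model in which individuals respond to the epidemic in different ways, and we do not average over the population. Each type of individual reduces contacts according to its own function of its own weighted mean of the past prevalence. We prove that for completely monotone memory kernels, such as exponentials and power laws with finite mean, the endemic equilibrium is globally stable whenever $R_0>1$. The responses may be arbitrarily steep and arbitrarily distributed. We also settle the global stability problem for the model of d'Onofrio and Manfredi with exponentially fading memory: stability holds for all responses if and only if the remembered quantity is an affine function of the prevalence. In every other case, a stable periodic orbit can coexist with the locally stable equilibrium. Finally, we prove global convergence for heterogeneous vaccination without memory, and we bound the amplitude of outbreaks caused by hysteresis by the width of the hysteresis loop. The main proof compares each type with a companion population that behaves in the same way but is exposed to the equilibrium prevalence.
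\end{abstract}

\section{Introduction}

The SIR model with births, deaths and vaccination can be written as
\begin{equation}\label{sir}
\dot S=\mu-(\mu+v+\beta I)S,\qquad \dot I=(\beta S-\delta)I.
\end{equation}
Here $S$ and $I$ are the susceptible and infected fractions of the population, $\beta$ and $v$ are the transmission and vaccination rates, $\mu>0$ is the birth and death rate, and $\delta>\mu$ is the rate of leaving the infected class. If $R_0=\beta\mu/(\delta(\mu+v))>1$, then the endemic equilibrium attracts every trajectory with $I>0$ (Korobeinikov and Wake 2002). With constant rates, therefore, epidemic waves always die out.

In reality, people take precautions when they hear of many cases and relax when the news improves. This feedback is nonlinear, it has memory, and it differs from person to person. A basic problem of behavioral epidemiology is to decide which of these features can sustain waves.

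Nonlinearity was introduced by Capasso and Serio (1978). In a homogeneous population without memory, the equilibrium remains globally stable for concave incidence (Korobeinikov and Maini 2005) and also for non-monotone incidence of the type studied by Xiao and Ruan (2007). Memory was added by d'Onofrio and Manfredi (2009), who let the contact rate decrease with an index of past prevalence. When memory fades exponentially, their model is
\begin{equation}\label{dm}
\dot S=\mu(1-S)-b(M)SI,\qquad \dot I=(b(M)S-\delta)I,\qquad \dot M=k\bigl(g(rI)-M\bigr),
\end{equation}
with a decreasing response $b$, an increasing information function $g$ and a scale $r>0$. They found that the endemic equilibrium of \eqref{dm} is locally stable, whereas a memory kernel peaked in the past can produce oscillations; see also Buonomo et al.\ (2024). Global stability was established under additional hypotheses by Buonomo et al.\ (2012) and by Vargas-De-Le\'on and d'Onofrio (2017). To our knowledge, the unrestricted problem has remained open even for linear $g$.

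Heterogeneity is well understood when behavior does not adapt (Bonzi et al.\ 2011). Adaptive heterogeneous behavior was studied by Kopfov\'a et al.\ (2021) for vaccination and by Guan et al.\ (2022) for contact reduction. In those papers each individual is a switch with two thresholds, and the population is averaged into one susceptible class driven by a Preisach operator. A single switch can generate periodic outbreaks (Chladn\'a et al.\ 2020), but the averaged models converge to equilibrium when hysteresis is weak. Averaging makes the dynamics essentially planar. However, it ignores the fact that cautious and careless people are infected at different rates, so that the composition of the susceptible class changes during an outbreak.

In this paper, we keep a separate susceptible density for every type. Our main result, Theorem~\ref{t1}, states that no combination of steepness, heterogeneity and fading memory of the prevalence allows contact reduction to sustain waves. Theorem~\ref{t2} identifies the information functions for which this conclusion holds in \eqref{dm}. Theorems~\ref{t3} and~\ref{t4} treat vaccination and hysteresis without averaging.

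The proof of Theorem~\ref{t1} starts from the Volterra function, evaluated relative to a moving reference as in the relative entropy method (Michel et al.\ 2005). Our reference is a companion population, which copies the actual behavior but meets the constant prevalence $I^*$. This reduces the problem to an integral inequality that is linear in $I$. The inequality is related to the positivity results of Zames and Falb (1968) for monotone nonlinearities. Those results do not apply directly, because here the filter has a variable rate, and we prove the inequality one threshold level at a time.

Section~2 describes the model, and Section~3 collects preliminary facts. The results are stated and discussed in Section~4 and proved in Sections~5--7.

\section{Model}

\subsection{Heterogeneous population}

Let $(\Theta,F)$ be a probability space of behavioral types, and let $s_\theta(t)$ be the susceptible fraction among individuals of type $\theta$. Infected individuals of all types transmit and recover at the same rates. The model is
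\begin{equation}\label{model}
\dot s_\theta=\mu-\bigl(\mu+v_\theta(t)+\beta_\theta(t)I\bigr)s_\theta,\qquad
\dot I=pI,\qquad p:=\int\beta_\theta(t)s_\theta\dd F-\delta .
\end{equation}
All data are measurable in $\theta$, and
\[
0\le\beta_\theta(t)\le\bar\beta,\qquad 0\le v_\theta(t)\le\bar v,\qquad \bar a:=\mu+\bar v+\bar\beta .
\]
The averaged models mentioned above result from replacing each $s_\theta$ by $\int s_\theta\dd F$.

Solutions are absolutely continuous, satisfy \eqref{model} almost everywhere, and start in the domain
\[
I>0,\qquad 0\le s_\theta\le1,\qquad N:=I+\int s_\theta\dd F\le1 .
\]
This domain is invariant, since $\dot N\le\mu(1-N)$. Hence $I$ and all $s_\theta$ have a common Lipschitz constant. Also, $s_\theta(t)\ge\mu e^{-\bar a}$ for $t\ge1$. Our theorems apply to every solution, so uniqueness is not needed. For uniformly Lipschitz responses, existence and uniqueness follow from the contraction principle.

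\subsection{Responses with fading memory}

For $0<k<\infty$, let $K^k$ be the measure $ke^{-k\tau}\dd\tau$ on $[0,\infty)$, and let $K^\infty$ be the unit mass at $0$. Type $\theta$ perceives the prevalence as
\begin{equation}\label{mem}
M_\theta(t)=(K_\theta*I)(t)=\int_{[0,\infty)}I(t-\tau)\,K_\theta(\mathrm d\tau),\qquad
K_\theta=\int K^k\,\pi_\theta(\mathrm dk),
\end{equation}
where $\pi_\theta$ is a probability measure on $(0,\infty]$. By Bernstein's theorem, such kernels are exactly the probability measures made of an atom at $0$ and a completely monotone density. We assume that the mean lags $\tau_\theta=\int\tau\,K_\theta(\mathrm d\tau)$ satisfy
\[
\bar\tau:=\int\tau_\theta\dd F<\infty .
\]
The history $I:(-\infty,0]\to[0,1]$ is an arbitrary Lipschitz function. The rates are
\begin{equation}\label{resp}
\beta_\theta(t)=b_\theta(M_\theta(t)),\qquad v_\theta(t)=f_\theta(I(t)),
\end{equation}
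where $b_\theta:[0,1]\to[0,\bar\beta]$ is nonincreasing and $f_\theta:[0,1]\to[0,\bar v]$ is nondecreasing. We assume only that each $\xi\in[0,1]$ is a point of continuity of $b_\theta$ and $f_\theta$ for almost every $\theta$. In particular, step responses with non-atomically distributed thresholds are allowed.

\subsection{Responses with hysteresis}\label{srelay}

Alternatively, let type $\theta$ have thresholds $0\le\alpha_1(\theta)<\alpha_2(\theta)$ and a state $\nu_\theta(t)\in\{0,1\}$. The state is $0$ when $I\le\alpha_1$ and $1$ when $I\ge\alpha_2$, and it does not change while $\alpha_1<I<\alpha_2$. Given weights $q_\theta\ge0$, we consider two models:
\begin{align}
\beta_\theta(t)&=\beta^0_\theta-q_\theta\nu_\theta(t), & v_\theta(t)&=v^0_\theta;\label{h1}\\
\beta_\theta(t)&=\beta^0_\theta, & v_\theta(t)&=v^0_\theta+q_\theta\nu_\theta(t).\label{h2}
\end{align}
They are the unaveraged versions of the models of Guan et al.\ (2022) and Kopfov\'a et al.\ (2021), respectively. The bounds of Section~2.1 are assumed for both states of each relay, and
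\[
R_0=\frac1\delta\int\frac{\mu\beta^0_\theta}{\mu+v^0_\theta}\dd F .
\]
We assume that the distributions of $\alpha_1$ and of $\alpha_2$ under the measure $q_\theta\dd F$ have densities bounded by a constant $\Lambda$. The width of the hysteresis loop between $I_1$ and $I_2$ is
\[
w(I_1,I_2)=\sup_\xi\int q_\theta\,\one\{I_1\le\alpha_1\le\xi\le\alpha_2\le I_2\}\dd F .
\]
Following Kopfov\'a et al.\ (2021), we set $L=\sup_{0\le I_1<I_2\le1}w(I_1,I_2)/(I_2-I_1)$. Clearly $L\le\Lambda$.

\section{Preliminaries}

\subsection{Equilibrium states}

For the responses \eqref{resp}, define
\begin{equation}\label{Y}
\bar s_\theta(\xi)=\frac{\mu}{\mu+f_\theta(\xi)+\xi b_\theta(\xi)},\qquad
Y(\xi)=\int b_\theta(\xi)\bar s_\theta(\xi)\dd F,\qquad R_0=\frac{Y(0)}{\delta}.
\end{equation}
The function $Y$ is continuous and nonincreasing, it decreases strictly where it is positive, and $Y(1)\le\mu<\delta$. So the equation $Y(\xi)=\delta$ has no positive root if $R_0\le1$, and exactly one root $I^*\in(0,1)$ if $R_0>1$. In the latter case, $I^*$ and $s_\theta^*=\bar s_\theta(I^*)$ form the unique endemic equilibrium.

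\begin{proposition}\label{p1}
Consider system \eqref{model}, \eqref{resp}. If $I(t)\to I_\infty$, then $s_\theta(t)\to\bar s_\theta(I_\infty)$ for almost every $\theta$, and either $I_\infty=0$ or $Y(I_\infty)=\delta$. If $R_0\le1$, then $I(t)\to0$.
\end{proposition}

\begin{proof}
If $I\to I_\infty$, then $M_\theta\to I_\infty$. For almost every $\theta$, the coefficients of the linear equation for $s_\theta$ converge, and so $s_\theta\to\bar s_\theta(I_\infty)$. Hence $\dot I/I\to Y(I_\infty)-\delta$, which must vanish if $I_\infty>0$.

Next, $s_\theta\le\bar s_\theta(0)+e^{-\mu t}$. If $R_0\le1$, this gives $\dot I/I\le\bar\beta e^{-\mu t}$. Therefore $I$ has a limit, and the limit is $0$.
\end{proof}

\subsection{Recovering the prevalence from the memory}

\begin{lemma}\label{linv}
Let $K$ be a kernel of the form \eqref{mem} with mean $\tau<\infty$. There is a nonnegative measure $n$ on $(0,\infty]$ of total mass $\tau$ with the following property. If $I:\mathbb R\to[0,1]$ is Lipschitz, $M=K*I$ and $z_k=K^k*M$, then almost everywhere
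\begin{equation}\label{inv}
I=M+\int\dot z_k\,n(\mathrm dk).
\end{equation}
\end{lemma}

\begin{proof}
The Laplace transform $\hat K(\lambda)=\int k(\lambda+k)^{-1}\pi(\mathrm dk)$ is a Stieltjes function; the integrand is understood to be $1$ at $k=\infty$. The reciprocal of a nonzero Stieltjes function is a complete Bernstein function, that is, it has the form $c_0+c_1\lambda+\int_{(0,\infty)}\lambda(\lambda+k)^{-1}\sigma(\mathrm dk)$ with $c_0,c_1\ge0$ and $\sigma\ge0$ (Schilling et al.\ 2012, Theorems 6.2 and 7.3). Here $c_0=1$ because $\hat K(0)=1$. Put $n(\mathrm dk)=\sigma(\mathrm dk)/k$ and $n(\{\infty\})=c_1$. Then
\[
\frac{1-\hat K(\lambda)}{\lambda}=\hat K(\lambda)\int\frac{k}{\lambda+k}\,n(\mathrm dk).
\]
Letting $\lambda\downarrow0$ shows that $n$ has mass $\tau$. The left hand side is the transform of the tail $\bar K(t)=K((t,\infty))$, so $\bar K=\int K^k*K\,n(\mathrm dk)$. Since $I-M=\bar K*\dot I$, formula \eqref{inv} follows.
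\end{proof}

\section{Main results}

\subsection{Contact reduction with fading memory}

\begin{theorem}\label{t1}
Consider system \eqref{model}--\eqref{resp}, where each $f_\theta$ is a constant, and let $R_0>1$. Then the endemic equilibrium is globally asymptotically stable. Namely, every solution satisfies $I(t)\to I^*$ and $s_\theta(t)\to s_\theta^*$ for almost every $\theta$. Moreover,
\[
\sup_{t\ge0}\Bigl(|I(t)-I^*|+\int|s_\theta(t)-s_\theta^*|\dd F\Bigr)\to0
\quad\text{as}\quad
\sup_{t\le0}|I(t)-I^*|+\sup_\theta|s_\theta(0)-s^*_\theta|\to0 .
\]
\end{theorem}

In Theorem~\ref{t1}, individuals average the prevalence first and react nonlinearly afterwards. The next result shows that this order is essential. We consider \eqref{dm} in the domain $S\ge0$, $I>0$, $S+I\le1$, $g(0)\le M\le g(r)$.

\begin{theorem}\label{t2}
Let $g:[0,\infty)\to\mathbb R$ be smooth with $g'>0$. The following statements are equivalent.
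\begin{itemize}
\item[(a)] The function $g$ is affine.
\item[(b)] For all $k,r>0$, all $\delta>\mu>0$ and every smooth positive decreasing $b$ with $b(g(0))>\delta$, each trajectory of \eqref{dm} converges to the endemic equilibrium.
\end{itemize}
If $g$ is not affine, then the parameters and the function $b$ in {\rm(b)} can be chosen so that \eqref{dm} has an orbitally asymptotically stable nonconstant periodic solution.
\end{theorem}

\subsection{Vaccination and hysteresis}

\begin{theorem}\label{t3}
Consider system \eqref{model}, \eqref{resp}, where each $b_\theta$ is a constant, and let $R_0>1$. Then every solution converges to the endemic equilibrium.
\end{theorem}

\begin{theorem}\label{t4}
Consider system \eqref{model} with either \eqref{h1} or \eqref{h2}, and let $R_0>1$. There is a constant $C_0$, depending only on $\mu,\delta,R_0,\bar\beta,\bar v,\Lambda$, such that for every solution the numbers $I_-=\liminf_{t\to\infty}I(t)$ and $I_+=\limsup_{t\to\infty}I(t)$ satisfy
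\[
I_+-I_-\le C_0\,w(I_-,I_+).
\]
If $L<1/C_0$, then every solution converges to an endemic equilibrium.
\end{theorem}

\subsection{Discussion}

Theorem~\ref{t1} does not require the force of infection $Ib_\theta(I)$ to be monotone, and it does not restrict the length of memory. Admissible kernels include the densities proportional to $(1+\tau)^{-m}$ with $m>2$. Responses to incidence, as in d'Onofrio and Manfredi (2022), are covered when memory lasts at least as long as the infection. Indeed, for $k\le\delta$,
\[
K^k*(\dot I+\delta I)=\bigl(kK^\infty+(\delta-k)K^k\bigr)*I ,
\]
which is $\delta$ times an index of the form \eqref{mem}. Some restriction on the kernel is necessary, since the kernel $k^2\tau e^{-k\tau}$ can destabilize the equilibrium (d'Onofrio and Manfredi 2009).

Theorem~\ref{t2} applies, in particular, to the saturating function $g(x)=x/(1+x)$. The periodic outbreaks that it provides cannot be detected by linearization, because the endemic equilibrium of \eqref{dm} is always locally stable.

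Theorem~\ref{t4} extends the convergence theorem of Kopfov\'a et al.\ (2021) to the unaveraged model and does not need their assumption of convex loops. It also gives information when $L$ is large: the amplitude of the outbreaks is at most $C_0\Lambda\sup_\theta(\alpha_2-\alpha_1)$. We have not tried to optimize $C_0$.

\section{Proof of Theorem \ref{t1}}

Put $c_\theta=\mu+f_\theta$. We omit $\theta$ when dealing with one type. In Sections~\ref{s51} and~\ref{s52}, the rate $\beta(t)$ can be any measurable function with values in $[0,\bar\beta]$; it need not equal $b(M(t))$. This freedom will be used in Section~7.

\subsection{Comparison with the companion population}\label{s51}

For each type, define the companion density $u$ by
\begin{equation}\label{u}
\dot u=\mu-a(t)u,\qquad a(t)=c+\beta(t)I^*,\qquad u(0)=s^* .
\end{equation}
Then $\mu/\bar a\le u\le1$. Set $y=\beta u$ and $y^*=b(I^*)s^*$, so that $\int y^*\dd F=\delta$. The function $\mathcal H(s,u)=s-u-u\ln(s/u)$ satisfies
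\begin{equation}\label{quad}
\frac{(s-u)^2}{2}\le\mathcal H(s,u)\le\frac{(s-u)^2}{2\min(s,u)},\qquad 0<s,u\le1 .
\end{equation}
We write
\[
\Phi(I)=\mathcal H(I,I^*),\qquad H=\int\mathcal H(s_\theta,u_\theta)\dd F,\qquad Z=\int(s_\theta-u_\theta)\dd F .
\]

\begin{lemma}\label{lent}
As long as the $s_\theta$ are uniformly positive,
\begin{align}
\frac{\mathrm d}{\mathrm dt}(\Phi+H)&\le-\mu H+\int(I-I^*)(y_\theta-y^*_\theta)\dd F,\label{ent}\\
\frac{\mathrm d}{\mathrm dt}(\Phi+Z)&=-\delta(I-I^*)-\int a_\theta(s_\theta-u_\theta)\dd F.\label{lin}
\end{align}
\end{lemma}

\begin{proof}
We have $\dot s=\mu-as-(I-I^*)\beta s$, $\mathcal H_s=1-u/s$ and $\mathcal H_u=\ln(u/s)$. Therefore
\[
\frac{\mathrm d}{\mathrm dt}\mathcal H(s,u)=\mu\Bigl(1-\frac us+\ln\frac us\Bigr)-a\,\mathcal H(s,u)-(I-I^*)\beta(s-u).
\]
The first term is nonpositive and $a\ge\mu$. Integrating over the types and adding $\dot\Phi=(I-I^*)(\int\beta s\dd F-\delta)$ gives \eqref{ent}. Adding $\dot\Phi$ to the integral of $\dot s-\dot u=-a(s-u)-(I-I^*)\beta s$ gives \eqref{lin}.
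\end{proof}

It remains to bound the time integral of $(I-I^*)(y-y^*)$ from above. By Lemma~\ref{linv}, it suffices to treat $(M-I^*)(y-y^*)$ and $\dot z_k(y-y^*)$.

\subsection{Estimation of $(M-I^*)(y-y^*)$}\label{s52}

For a level $\xi\in[0,1]$, put
\[
u^\xi=\frac{\mu}{c+b(\xi)I^*},\qquad y^\xi=b(\xi)u^\xi,\qquad D=u-u^\xi,\qquad \psi=y-y^\xi .
\]
The value $u^\xi$ is nondecreasing in $\xi$, and $y^\xi$ is nonincreasing. At $\xi=I^*$ they equal $s^*$ and $y^*$. From \eqref{u},
\begin{equation}\label{D}
\dot D=-cD-I^*\psi,\qquad \psi=b(\xi)D+(\beta-b(\xi))u .
\end{equation}
Let $x^\pm=\max(\pm x,0)$. For a continuous function $M(t)\in[0,1]$, define $e=\one\{M(t)>\xi\}$ and
\begin{align}
U&=\frac1{I^*}\Bigl(\int_{I^*}^1D^+\dd\xi+\int_0^{I^*}D^-\dd\xi\Bigr),\nonumber\\
\Delta&=\int_0^{M}(\beta-b(\xi))^+\dd\xi+\int_M^1(b(\xi)-\beta)^+\dd\xi.\label{Delta}
\end{align}
Note that $U\ge0$ and $U(0)=0$, and that $\Delta=0$ whenever $\beta=b(M)$.

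\begin{lemma}\label{lstat}
Almost everywhere, $(M-I^*)(y-y^*)+\dot U\le-\mu U+\Delta$.
\end{lemma}

\begin{proof}
We use the identity $M-I^*=\int_{I^*}^1e\dd\xi-\int_0^{I^*}(1-e)\dd\xi$. For $\xi>I^*$ we have $y^\xi\le y^*$. With $\chi=\one\{D>0\}$, the first equation in \eqref{D} gives
\[
e(y-y^*)+\frac1{I^*}\Bigl(\frac{\mathrm dD^+}{\mathrm dt}+cD^+\Bigr)\le(e-\chi)\psi .
\]
For $\xi<I^*$ we have $y^\xi\ge y^*$. With $\chi=\one\{D\ge0\}$, we get in the same way
\[
-(1-e)(y-y^*)+\frac1{I^*}\Bigl(\frac{\mathrm dD^-}{\mathrm dt}+cD^-\Bigr)\le(e-\chi)\psi .
\]
In both cases $(e-\chi)D\le0$. So the second equation in \eqref{D} and the bound $u\le1$ imply
\[
(e-\chi)\psi\le e(\beta-b(\xi))^++(1-e)(b(\xi)-\beta)^+ .
\]
Integrating over $\xi$ and using $c\ge\mu$ completes the proof.
\end{proof}

\subsection{Estimation of $\dot z_k(y-y^*)$}

\begin{lemma}\label{ldyn}
Let $M:\mathbb R\to[0,1]$ be Lipschitz, with $|M-I^*|\le\rho$ on $(-\infty,0]$, and let $\beta=b(M)$. Then for all $T>0$ and $k\in(0,\infty]$, the function $z_k=K^k*M$ satisfies
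\[
\int_0^T\dot z_k\,(y-y^*)\dd t\le2\bar\beta\rho .
\]
\end{lemma}

\begin{proof}
Since $\dot z_k\to\dot M$ in $L^1(0,T)$ as $k\to\infty$, we may assume that $k<\infty$. Fix $\xi$ and put $\zeta=K^k*e$. Then
\[
0\le\zeta\le1,\qquad \dot\zeta=k(e-\zeta),\qquad z_k=\int_0^1\zeta\dd\xi .
\]
Write $B=b(\xi)$. Because $b$ is nonincreasing, \eqref{D} shows that
\begin{equation}\label{order}
\psi\le BD\ \ \text{if } e=1,\qquad \psi\ge BD\ \ \text{if } e=0 .
\end{equation}
Define
\[
\kappa=\frac{kB}{k+BI^*},\qquad W_1=\kappa\bigl((1-\zeta)D^++\zeta D^-\bigr).
\]
Thus $\kappa\le B$ and $\kappa I^*\le k$. We claim that almost everywhere
\begin{equation}\label{key}
\dot\zeta\psi+\dot W_1\le0 .
\end{equation}

Suppose first that $D>0$. By \eqref{D},
\[
\dot\zeta\psi+\dot W_1\le\bigl(\dot\zeta-\kappa I^*(1-\zeta)\bigr)\psi-\kappa D\dot\zeta .
\]
The coefficient of $\psi$ is nonnegative if $e=1$ and nonpositive if $e=0$. By \eqref{order}, replacing $\psi$ with $BD$ can only increase the right hand side. Since $\dot\zeta\le k(1-\zeta)$, we obtain
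\[
\dot\zeta\psi+\dot W_1\le D\bigl((B-\kappa)\dot\zeta-\kappa BI^*(1-\zeta)\bigr)
\le D(1-\zeta)\bigl((B-\kappa)k-\kappa BI^*\bigr)=0 .
\]
The case $D<0$ reduces to this one by the substitution $(D,\psi,e,\zeta)\mapsto(-D,-\psi,1-e,1-\zeta)$. It preserves $W_1$, the product $\dot\zeta\psi$, the differential equations for $D$ and $\zeta$, and \eqref{order}. On the set $\{D=0\}$ we have $\dot D=\dot W_1=0$ almost everywhere, and then $\psi=0$ by \eqref{D}. This proves \eqref{key}.

Now let $\zeta^*=\one\{\xi<I^*\}$ and $W_2=(y^*-y^\xi)(\zeta-\zeta^*)$. The two factors have the same sign, so $W_2\ge0$. Inequality \eqref{key} reads
\[
\dot\zeta(y-y^*)+\dot W_1+\dot W_2\le0 .
\]
At $t=0$, we have $D\le0$ if $\xi\ge I^*$ and $D\ge0$ if $\xi<I^*$. Hence $W_1(0)$ and $W_2(0)$ are each at most $\bar\beta|\zeta(0)-\zeta^*|$. Finally,
\[
\int_0^1|\zeta(0)-\zeta^*|\dd\xi\le\int_0^\infty ke^{-k\tau}|M(-\tau)-I^*|\dd\tau\le\rho .
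\]
Integration over $t\in[0,T]$ and $\xi\in[0,1]$ gives the lemma.
\end{proof}

\subsection{Stability and convergence}

Let $\rho=\sup_{t\le0}|I(t)-I^*|$. Lemmas~\ref{linv}, \ref{lstat} and~\ref{ldyn} show that for almost every type
\[
\int_0^T(I-I^*)(y_\theta-y_\theta^*)\dd t\le2\bar\beta\tau_\theta\rho .
\]
If $\inf_\theta s_\theta(0)>0$, then \eqref{ent} yields, for all $T>0$,
\begin{equation}\label{main}
\Phi(I(T))+H(T)+\mu\int_0^TH\dd t\le\Phi(I(0))+H(0)+2\bar\beta\bar\tau\rho .
\end{equation}

For initial data close to the equilibrium, the right hand side is small. By \eqref{quad}, so is $\eta=\sup_{t\in\mathbb R}|I(t)-I^*|$. Since $|M_\theta-I^*|\le\eta$, the equation for $s_\theta$ gives
\[
|s_\theta(t)-s^*_\theta|\le|s_\theta(0)-s_\theta^*|+\frac1\mu\Bigl(\bar\beta\eta+\sup_{|\xi-I^*|\le\eta}|b_\theta(\xi)-b_\theta(I^*)|\Bigr).
\]
Stability follows by dominated convergence.

For an arbitrary solution, move the time origin to $t=1$, so that \eqref{main} applies. Then $\Phi(I)$ is bounded, and hence $I\ge I_0$ for some $I_0>0$ and all $t\ge0$. The function $\int(s_\theta-u_\theta)^2\dd F\le2H$ is Lipschitz and integrable on $[0,\infty)$, so it tends to zero. Therefore $Z$ and the integral in \eqref{lin} tend to zero.

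Take any sequence $t_j\to\infty$. Along a subsequence, $I(t_j+\cdot)$ converges locally uniformly to a Lipschitz function $J:\mathbb R\to[I_0,1]$. Passing to the limit in the integrated form of \eqref{lin}, we obtain
\[
\frac{\mathrm d}{\mathrm dt}\Phi(J)=-\delta(J-I^*).
\]
Since $\Phi'(J)=(J-I^*)/J$, this means that $\dot J=-\delta J$ wherever $J\ne I^*$. If $J(0)<I^*$, then $J(t)\to0$ as $t\to+\infty$. If $J(0)>I^*$, then $J(t)\to\infty$ as $t\to-\infty$. Both are impossible, so $J(0)=I^*$. Thus $I(t)\to I^*$, and Proposition~\ref{p1} completes the proof.\hfill$\Box$

\section{Proof of Theorem \ref{t2}}

If $g$ is affine, an affine change of $M$ turns the last equation of \eqref{dm} into $\dot M=k(I-M)$. At $t=1$ we have $0<M<1$. Any such value equals $(K^k*I)(1)$ for some Lipschitz history that takes values in $[0,1]$ and ends at $I(1)$. So (b) follows from Theorem~\ref{t1} with a single type.

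Suppose now that $g''(J_0)\ne0$ for some $J_0>0$. We construct the periodic orbit by the Pontryagin--Melnikov method.

\subsection{Reduction to a perturbed oscillator}

Let $h$ be a smooth bounded function with $h'>0$, and let $\lambda,k>0$; they will be chosen below. For small $\varepsilon>0$, set
\[
\delta=\frac1\varepsilon,\qquad\mu=\varepsilon J_0,\qquad r=\frac2{\varepsilon^2},\qquad
b(M)=\frac2\varepsilon\bigl(1-\varepsilon^2\lambda h(M)\bigr).
\]
These data satisfy the conditions in (b). In the variables defined by $S=(1+\varepsilon P)/2$ and $I=\varepsilon^2e^x/2$, system \eqref{dm} becomes
\begin{equation}\label{osc}
\begin{aligned}
\dot x&=P-\varepsilon\lambda h(M)(1+\varepsilon P),\\
\dot P&=J_0(1-\varepsilon P)-e^x(1+\varepsilon P)\bigl(1-\varepsilon^2\lambda h(M)\bigr),\\
\dot M&=k\bigl(g(e^x)-M\bigr).
\end{aligned}
\end{equation}
The energy $E=P^2/2+e^x-J_0-J_0(x-\ln J_0)$ satisfies
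\[
\dot E=\varepsilon\bigl(\lambda(J_0-e^x)h(M)-P^2(J_0+e^x)\bigr)+O(\varepsilon^2)
\]
on compact sets. For $\varepsilon=0$, each level $E>0$ is a closed orbit in the $(x,P)$-plane, with some period $T(E)$. Along it, the last equation of \eqref{osc} has a unique $T(E)$-periodic solution $M_E(t)$. We take $t=0$ at the maximum of $x$ and define the gain and the loss per period,
\[
\mathcal G(E)=\oint(J_0-e^x)h(M_E)\dd t,\qquad \mathcal D(E)=\oint P^2(J_0+e^x)\dd t>0 .
\]

\subsection{Choice of the response}

Fix $E_0>0$ so small that $g''$ does not vanish on the range of $e^x$ along the orbit $E=E_0$. The time average of $e^x$ is $J_0$, because $\dot P=J_0-e^x$. By Jensen's inequality, the time average $\bar g$ of $g(e^x)$ differs from $g(J_0)$. As $k\to0$, the function $M_{E_0}$ tends uniformly to $\bar g$. Fix $k$ so small that $M_{E_0}-g(J_0)$ has no zeros.

Suppose that $M_{E_0}<g(J_0)$. At each maximum of $M_{E_0}$ we have $g(e^x)=M_{E_0}$, and hence $e^x<J_0$. By compactness, there is $M_0<\max M_{E_0}$ such that $e^x<J_0$ whenever $M_{E_0}\ge M_0$. Choose a smooth bounded nondecreasing $h$ that vanishes on $(-\infty,M_0]$ and is positive elsewhere. Then $\mathcal G(E_0)>0$.

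If $M_{E_0}>g(J_0)$, there is similarly $M_0>\min M_{E_0}$ such that $e^x>J_0$ whenever $M_{E_0}\le M_0$. We then choose $h$ to vanish on $[M_0,\infty)$ and to be negative elsewhere, and again $\mathcal G(E_0)>0$. In both cases, adding a small multiple of $\arctan M$ gives $h'>0$ and preserves this inequality.

Next, $|\mathcal G(E)|\le\sup|h|\oint|\dot P|\dd t=4\sqrt{2E}\,\sup|h|$. On the other hand, $\mathcal D(E)\ge J_0\oint P\dd x$, and the area $\oint P\dd x$ is at least $2\sqrt E$ times the length of the interval $\{x:\ e^x-J_0-J_0(x-\ln J_0)\le E/2\}$. Thus $\mathcal G/\mathcal D\to0$ as $E\to\infty$. Since this smooth ratio is positive at $E_0$, there is $E_1>E_0$ at which it is positive and has a negative derivative. Put $\lambda=\mathcal D(E_1)/\mathcal G(E_1)$ and $\Psi=\lambda\mathcal G-\mathcal D$. Then
\[
\Psi(E_1)=0,\qquad\Psi'(E_1)<0 .
\]

\subsection{The periodic orbit}

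On the section $P=0$, $x>\ln J_0$, use the coordinates $E$ and $m=M-M_E(0)$. Near $(E_1,0)$, the return map of \eqref{osc} is smooth in $(E,m,\varepsilon)$ and has the form
\[
(E,m)\mapsto\bigl(E+\varepsilon\Psi_1(E,m,\varepsilon),\ e^{-kT(E)}m+\varepsilon\Psi_2(E,m,\varepsilon)\bigr),
\qquad\Psi_1(E,0,0)=\Psi(E).
\]
Its fixed points solve $\Psi_1=0$ and $(e^{-kT(E)}-1)m+\varepsilon\Psi_2=0$. At $(E_1,0,0)$, the Jacobian of this system in $(E,m)$ is triangular and nonsingular. The implicit function theorem gives a fixed point $(E_1,0)+O(\varepsilon)$. At this point the off-diagonal entries of the derivative of the return map are $O(\varepsilon)$, so the multipliers are
\[
1+\varepsilon\Psi'(E_1)+O(\varepsilon^2)\qquad\text{and}\qquad e^{-kT(E_1)}+O(\varepsilon).
\]
Both lie in $(0,1)$ for small $\varepsilon>0$. The corresponding periodic orbit is therefore asymptotically stable. It lies in the required domain because $S=1/2+O(\varepsilon)$ and $I=O(\varepsilon^2)$ along it.\hfill$\Box$

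\section{Proofs of Theorems \ref{t3} and \ref{t4}}

\subsection{A lower bound for the prevalence}

\begin{lemma}\label{lper}
Under the assumptions of either theorem, there is $I_0>0$ such that every solution satisfies $I(t)\ge I_0$ for large $t$. In Theorem~\ref{t4}, $I_0$ depends only on the quantities listed there.
\end{lemma}

\begin{proof}
Suppose that $I\le\eta$ on $[t-T,t]$. In Theorem~\ref{t3}, the equation for $s_\theta$ gives $s_\theta(t)\ge(1-e^{-\mu T})\bar s_\theta(\eta)$, and so $p(t)+\delta\ge(1-e^{-\mu T})Y(\eta)$. In Theorem~\ref{t4}, only relays with $\alpha_1<\eta$ can be in state $1$ during this interval, and their total weight is at most $\Lambda\eta$. The same argument then gives
\begin{equation}\label{low}
p(t)+\delta\ge(1-e^{-\mu T})(\delta R_0-C\eta),\qquad C=C(\mu,\bar\beta,\Lambda).
\end{equation}
In both cases, we can fix $\eta$ and $T$ so that $p(t)$ exceeds a positive constant. Consequently $I$ cannot stay below $\eta$ forever. After any later drop below $\eta$, it can decrease only during the next $T$ time units, and $p\ge-\delta$. Thus we can take $I_0=\eta e^{-\delta T}$.
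\end{proof}

\subsection{An energy for heterogeneous vaccination}\label{s72}

Let $\beta_\theta$ be independent of time and let $f_\theta$ be as in \eqref{resp}, with $R_0>1$. For the moment, $v_\theta(t)$ need not equal $f_\theta(I(t))$. Suppose that $I(t)\ge I_0$ and $I^*\ge I_0$. Put $a_\theta(\xi)=\mu+f_\theta(\xi)+\beta_\theta\xi$ and
\[
W_\theta=\int_{I_0}^I\bigl(a_\theta(\xi)s_\theta-\mu\bigr)^+\frac{\mathrm d\xi}{\xi}
+\int_I^1\bigl(\mu-a_\theta(\xi)s_\theta\bigr)^+\frac{\mathrm d\xi}{\xi},\qquad
G=\int\beta_\theta W_\theta\dd F .
\]
The sum $p^2/2+G$ plays a role similar to that of the energy of Levin and Nohel (1964). We also define
\begin{equation}\label{Delta2}
m_\theta=|v_\theta(t)-f_\theta(I)|,\qquad
\Delta_\theta=\int_0^I\bigl(f_\theta(\xi)-v_\theta(t)\bigr)^+\dd\xi+\int_I^1\bigl(v_\theta(t)-f_\theta(\xi)\bigr)^+\dd\xi .
\end{equation}

\begin{lemma}\label{len}
The function $V=p^2/2+G+\mu^2\Phi/2$ satisfies
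\[
\dot V\le-\frac\mu2G-\frac{\mu^3\delta^2}{4\bar a^2}(I-I^*)^2+\bar\beta|p|\int m_\theta\dd F+\frac{\bar a\bar\beta}{I_0}\int\Delta_\theta\dd F .
\]
\end{lemma}

\begin{proof}
Consider a type with $\beta>0$. The variation of $I$ contributes $(a(I)s-\mu)p$ to $\dot W$. To estimate the contribution of $s$, note that
\begin{align*}
\dot s&\le-(a(\xi)s-\mu)+(f(\xi)-v)^+&&\text{for }\xi<I,\\
-\dot s&\le-(\mu-a(\xi)s)+(v-f(\xi))^+&&\text{for }\xi>I .
\end{align*}
Since $\mu\le a(\xi)\le\bar a$, we obtain
\[
\dot W\le(a(I)s-\mu)p-\mu W+\bar a\Delta/I_0 .
\]
On the other hand, $\dot p=\int\beta\dot s\dd F$, so
\[
p\dot p\le-p\int\beta\bigl(a(I)s-\mu\bigr)\dd F+\bar\beta|p|\int m\dd F .
\]
The terms containing $a(I)s-\mu$ cancel in the derivative of $p^2/2+G$.

For every $\xi$ we have $p=\int\beta\,(s-\mu/a(\xi))\dd F+Y(\xi)-\delta$. Integrating this identity from $I^*$ to $I$ gives
\[
\dot\Phi=(I-I^*)p\le\frac G\mu+\int_{I^*}^I\bigl(Y(\xi)-\delta\bigr)\dd\xi .
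\]
Finally, $\int\beta\dd F\ge\delta R_0>\delta$, and therefore $\int\beta^2\dd F\ge\delta^2$. It follows that
\[
Y(\xi_1)-Y(\xi_2)\ge\frac{\mu\delta^2}{\bar a^2}(\xi_2-\xi_1),\qquad\xi_1<\xi_2 .
\]
Hence $\dot\Phi\le G/\mu-\mu\delta^2(I-I^*)^2/(2\bar a^2)$. Combining these estimates proves the lemma.
\end{proof}

In Theorem~\ref{t3} we have $m_\theta=\Delta_\theta=0$. By Lemmas~\ref{lper} and~\ref{len}, the Lipschitz function $(I-I^*)^2$ is integrable on $[0,\infty)$. So $I\to I^*$, and Proposition~\ref{p1} completes the proof of Theorem~\ref{t3}.\hfill$\Box$

\subsection{Estimation of the effect of hysteresis}

We turn to Theorem~\ref{t4}. Below, $c$ and $C$ denote positive constants that depend only on the quantities listed in that theorem. Fix a solution and put $\omega=w(I_-,I_+)$.

Call a type \emph{active} if its relay switches infinitely many times. For such a type, $I_-\le\alpha_1<\alpha_2\le I_+$. Let $\sigma_\theta=\alpha_1$ if the relay is eventually in state $1$, and $\sigma_\theta=\alpha_2$ otherwise. Replacing $\nu_\theta$ by $\bar\nu_\theta(\xi)=\one\{\xi>\sigma_\theta\}$ in \eqref{h1} or \eqref{h2} defines monotone responses $b_\theta(\xi)$ and $f_\theta(\xi)$. Let $(I^*,s^*_\theta)$ be their endemic equilibrium. As in \eqref{low}, $Y(\eta)\ge\delta R_0-C\eta$, so after decreasing $I_0$ we have $I^*\ge I_0$. Put
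\[
A=\limsup_{t\to\infty}|I(t)-I^*| .
\]
Then $I_+-I_-\le2A$, and it suffices to prove that $A\le C\omega$. We may assume that $A>0$. All estimates below hold for sufficiently large $t$; in particular, $|I-I^*|\le2A$.

Let $m_\theta=q_\theta|\nu_\theta(t)-\bar\nu_\theta(I(t))|$. For a type that is not active, $m_\theta$ vanishes eventually. For any type, $m_\theta\ne0$ implies $\alpha_1\le I\le\alpha_2$. Define $\Delta_\theta$ by \eqref{Delta} with $M=I$ in case \eqref{h1}, and by \eqref{Delta2} in case \eqref{h2}. In both cases $\Delta_\theta=0$ when $m_\theta=0$, and the integrands vanish outside $[\alpha_1,\alpha_2]$. Hence $\Delta_\theta\le m_\theta\min(1,\alpha_2-\alpha_1)$. By dominated convergence,
\begin{equation}\label{err}
\int m_\theta\dd F\le\omega+o(1),\qquad\int\Delta_\theta\dd F\le2\omega A+o(1).
\end{equation}

Further, $\omega\le2\Lambda A$ and $\int q_\theta|\bar\nu_\theta(I)-\bar\nu_\theta(I^*)|\dd F\le2\Lambda|I-I^*|$. Therefore the rates $\beta_\theta(t)$ and $v_\theta(t)$ differ from their equilibrium values by at most $CA$ in $L^1(F)$. The linear equation for $s_\theta-s_\theta^*$ has damping at least $\mu$, and so $\int|s_\theta-s^*_\theta|\dd F\le CA$. Consequently,
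\begin{equation}\label{speed}
|p|\le CA,\qquad\int|\dot s_\theta|\dd F\le CA .
\end{equation}

We claim that in both models there are functions $V,X$ and $Q_1,Q_2\ge0$ such that
\begin{equation}\label{sys}
\begin{gathered}
c(Q_1+Q_2)\le V\le C(Q_1+Q_2),\qquad (I-I^*)^2+|X|\le CV,\\
\dot V\le-cQ_1+C\omega A+o(1),\qquad\dot X\le-cQ_2+CA\sqrt{Q_1}.
\end{gathered}
\end{equation}
Recall that $\Phi$ is comparable to $(I-I^*)^2$ by \eqref{quad} and Lemma~\ref{lper}.

For model \eqref{h1}, we use the notation of Section~5 with $M=I$ and take
\[
Q_1=H+\int U_\theta\dd F,\qquad Q_2=\Phi,\qquad V=Q_1+Q_2,\qquad
X=(I-I^*)Z+\int_{I^*}^I\frac{(\xi-I^*)^2}{\xi}\dd\xi .
\]
The estimate of $\dot V$ follows from \eqref{ent}, Lemma~\ref{lstat} and \eqref{err}. By \eqref{lin},
\[
\dot X=pIZ-(I-I^*)\int a_\theta(s_\theta-u_\theta)\dd F-\delta(I-I^*)^2 .
\]
The bounds on $X$ and $\dot X$ now follow from \eqref{speed} and $\int|s_\theta-u_\theta|\dd F\le\sqrt{2H}$.

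For model \eqref{h2}, we take $V$ from Lemma~\ref{len} and set
\[
Q_1=G+\Phi,\qquad Q_2=p^2,\qquad X=-(I-I^*)p .
\]
The estimate of $\dot V$ follows from that lemma, \eqref{err} and \eqref{speed}. Also $\dot X=-Ip^2-(I-I^*)\dot p$, where $|\dot p|\le CA$ by \eqref{speed}. This proves \eqref{sys}.

For small $\varepsilon>0$, the function $V_\varepsilon=V+\varepsilon X$ lies between $V/2$ and $2V$. By \eqref{sys} and Young's inequality,
\[
\dot V_\varepsilon\le-c\varepsilon V_\varepsilon+C\varepsilon^2A^2+C\omega A+o(1).
\]
Therefore
\[
A^2\le C\limsup_{t\to\infty}V_\varepsilon\le C\varepsilon A^2+C\omega A/\varepsilon .
\]
Choosing $\varepsilon$ with $C\varepsilon\le1/2$ gives $A\le C\omega$, which is the first assertion.

If $L<1/C_0$, then $I_+-I_-\le C_0L(I_+-I_-)$ forces $I_+=I_-$. The limit is positive by Lemma~\ref{lper}. No type is active, so each $\nu_\theta$ is eventually constant and each $s_\theta$ converges. Then $p$ converges as well, and its limit must be zero. The limit state is thus an endemic equilibrium.\hfill$\Box$

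\section{Conclusions}

We examined which features of adaptive behavior can sustain epidemic waves in an SIR model with arbitrarily many behavioral types. Contact reduction driven by a completely monotone memory of the prevalence cannot do so, however steep or diverse the responses are. The same holds for vaccination driven by the current prevalence. In these two settings, every distribution of responses gives convergence, including the homogeneous one. With hysteresis, waves are possible, but their amplitude is controlled by the width of the loop.

Waves can also appear when individuals distort the information before they store it. For exponentially fading memory, every non-affine distortion admits stable periodic outbreaks for suitable parameters and responses, although the equilibrium is locally stable.

Theorems~\ref{t1} and~\ref{t3} rely on different Lyapunov functionals. We do not know whether convergence persists when arbitrary contact and vaccination responses act together, even without memory. Latency, loss of immunity and type-dependent infectiousness are also outside the scope of our proofs.

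\section*{References}
\begingroup\small\parindent=0pt\parskip=3pt

Bonzi B, Fall AA, Iggidr A, Sallet G (2011) Stability of differential susceptibility and infectivity epidemic models. J Math Biol 62:39--64.

Buonomo B, d'Onofrio A, Lacitignola D (2012) Globally stable endemicity for infectious diseases with information-related changes in contact patterns. Appl Math Lett 25:1056--1060.

Buonomo B, Messina E, Panico C, Vecchio A (2024) An integral renewal equation approach to behavioural epidemic models with information index. arXiv:2402.08618.

Capasso V, Serio G (1978) A generalization of the Kermack--McKendrick deterministic epidemic model. Math Biosci 42:43--61.

Chladn\'a Z, Kopfov\'a J, Rachinskii D, Rouf SC (2020) Global dynamics of SIR model with switched transmission rate. J Math Biol 80:1209--1233.

d'Onofrio A, Manfredi P (2009) Information-related changes in contact patterns may trigger oscillations in the endemic prevalence of infectious diseases. J Theor Biol 256:473--478.

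d'Onofrio A, Manfredi P (2022) Behavioral SIR models with incidence-based social-distancing. Chaos Solitons Fractals 159:112072.

Guan R, Kopfov\'a J, Rachinskii D (2022) Global stability of SIR model with heterogeneous transmission rate modeled by the Preisach operator. arXiv:2201.05722.

Kopfov\'a J, N\'ab\v elkov\'a P, Rachinskii D, Rouf SC (2021) Dynamics of SIR model with vaccination and heterogeneous behavioral response of individuals modeled by the Preisach operator. J Math Biol 83:11; arXiv:2007.04425.

Korobeinikov A, Maini PK (2005) Non-linear incidence and stability of infectious disease models. Math Med Biol 22:113--128.

Korobeinikov A, Wake GC (2002) Lyapunov functions and global stability for SIR, SIRS, and SIS epidemiological models. Appl Math Lett 15:955--960.

Levin JJ, Nohel JA (1964) On a nonlinear delay equation. J Math Anal Appl 8:31--44.

Michel P, Mischler S, Perthame B (2005) General relative entropy inequality: an illustration on growth models. J Math Pures Appl 84:1235--1260.

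Schilling RL, Song R, Vondra\v cek Z (2012) Bernstein Functions: Theory and Applications, 2nd edn. De Gruyter, Berlin.

Vargas-De-Le\'on C, d'Onofrio A (2017) Global stability of infectious disease models with contact rate as a function of prevalence index. Math Biosci Eng 14:1019--1033.

Xiao D, Ruan S (2007) Global analysis of an epidemic model with nonmonotone incidence rate. Math Biosci 208:419--429.

Zames G, Falb PL (1968) Stability conditions for systems with monotone and slope-restricted nonlinearities. SIAM J Control 6:89--108.
\endgroup

\end{document}
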